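# Nonequilibrium dynamics of driven spin-boson models from a convergent branching expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase space methods can treat many spins coupled to many bosonic modes, but their error is not controlled once a transverse field spoils the exact solvability of the model. In this work we construct a hierarchy of approximations for this case and prove that it converges at every finite time. It is an expansion in the transverse field in which each term carries a weight that depends on the times at which the field acts. The error falls exponentially with the order, in operator norm. The bound is independent of the number of spins, the number of modes, the dimension and the temperature, and it allows arbitrary driving. It requires only a bounded field and summable interaction phases between different spins. Sampling the hierarchy with a branching process gives few-spin observables to accuracy $\epsilon$ at a cost polynomial in $1/\epsilon$ and in the system size, at any fixed time. For a field $B$ and a total coupling $J\ge 3B$, the order needed at time $T$ is $\exp[\Theta(\sqrt{BJ}\,T)]$, and we show that no expansion in the field can do better.

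## I. Introduction

Trapped-ion crystals and atoms in cavities realize large numbers of spins that interact by exchanging bosons [1,2]. When the bosons cannot be eliminated, the interaction has memory, and the Hilbert space is infinite even for a few particles. Matrix product states cope well with one mode, but become expensive when many modes take part [3].

Piñeiro Orioli, Safavi-Naini, Wall and Rey [4] addressed this regime with the truncated Wigner approximation (TWA). They combined discrete sampling of the spins [5] with corrections from a Bogoliubov-Born-Green-Kirkwood-Yvon (BBGKY) hierarchy [6], and found very good agreement with an exactly solvable model of up to 100 spins and 100 modes. They left open the treatment of models without an exact solution, where the truncated hierarchy can become unstable and its range of validity is unknown. The TWA has since been extended to clusters and to baths with memory [7,8]. To our knowledge, none of these schemes has an error bound that can be made arbitrarily small at polynomial cost, uniformly in the system size.

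Guarantees of that kind exist for systems without bosons. Wild and Alhambra [9] compute local observables at any fixed time with cost polynomial in $1/\epsilon$. They assume a static Hamiltonian in which each term overlaps a bounded number of others, and they continue analytically in time. For all-to-all spin models, Lutz, Trivedi and Cirac [10] reach any fixed time at constant accuracy. For driven long-range spin models, Huang, Wang and Wu [11] obtain high accuracy, even for global observables, within a short time window. For spin-boson models, bounds on the spreading of correlations are known [12].

Here we treat unbounded connectivity, bosonic memory, arbitrary driving and arbitrary finite times together, at polynomial cost in $1/\epsilon$. We expand around the solvable model of Ref. [4] and multiply the transverse field by a complex function of time. The function is chosen so that it is appreciably non-real only during a short interval. Unitarity then controls the rest of the evolution.

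Several ingredients are borrowed. Expansions in the tunneling amplitude are standard for a single spin [13]. Conformal maps and homotopies of the coupling are established ways to resum diagrammatic series [14,15], and convergent series are known to lead to polynomial Monte Carlo cost [16]. Sampling of trees and nested commutators is used in Refs. [11,17]. The rate $\sqrt{BJ}$ is familiar from Lieb-Robinson bounds for the Ising model [18], and our induction on removed sites resembles the recursion of Weitz [19]. The new elements are the time-dependent resummation and the stability estimate that proves its convergence in the presence of bosons.

Section II defines the model. Section III introduces the hierarchy and states its error bound, which is proved in Section IV. Section V gives the sampling algorithm, and Section VI shows that the dependence on time is optimal. We conclude in Section VII. The appendices contain the remaining derivations.

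## II. Spin-boson model

We consider $N_s$ spins-1/2 and $N_b$ bosonic modes. In the interaction picture of the free bosons the Hamiltonian is

$$
H(t)=H_0(t)+\sum_i\big[B_i(t)\sigma_i^++B_i^*(t)\sigma_i^-\big],\tag{1}
$$

$$
H_0(t)=\sum_i\sigma_i^z\big[h_i(t)+X_i(t)\big]+\sum_{i<j}K_{ij}(t)\sigma_i^z\sigma_j^z .\tag{2}
$$

Here $\sigma^\pm=(\sigma^x\pm \mathrm i\sigma^y)/2$ and $X_i(t)=\sum_\mu[g_{i\mu}(t)a_\mu+\mathrm{h.c.}]$. The coefficients are piecewise continuous on $[0,T]$, and $h_i$ and $K_{ij}=K_{ji}$ are real. No rotating wave approximation is needed. The trapped-ion model of Ref. [4] has $g_{i\mu}=-\tfrac12\Omega_{i\mu}e^{\mathrm i\delta_\mu t}$ and $B_i=h_i=K_{ij}=0$.

The commutator $[X_i(t),X_j(s)]=-\mathrm iD_{ij}(t,s)$ is a number. For $s\le t$ we define the interaction phase

$$
\varphi_{ij}(t,s)=2\int_s^tK_{ij}(t_1)\,dt_1-2\int_s^t\!dt_1\!\int_s^{t_1}\!dt_2\,D_{ij}(t_1,t_2).\tag{3}
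$$

For trapped ions this is the phase that appears in the exact solution [4,20],

$$
\varphi_{ij}(t,s)=\sum_\mu\frac{\Omega_{i\mu}\Omega_{j\mu}}{\delta_\mu^2}\big(\delta_\mu u-\sin\delta_\mu u\big),\qquad u=t-s.\tag{4}
$$

A time argument on a spin operator will denote evolution with $H_0$ alone. Then $\sigma_i^z(t)=\sigma_i^z$, and for $\alpha=\pm$ (see Appendix A)

$$
\sigma_i^\alpha(t)=e^{2\mathrm i\alpha\int_0^th_i}\;\mathcal D\big(\alpha d_i(t)\big)\;\sigma_i^\alpha\prod_{j\ne i}e^{\mathrm i\alpha\varphi_{ij}(t,0)\sigma_j^z}.\tag{5}
$$

Here $\mathcal D(d)=\exp\sum_\mu(d_\mu a_\mu^\dagger-d_\mu^*a_\mu)$ is the displacement operator and $d_{i\mu}(t)=2\mathrm i\int_0^tg_{i\mu}^*$. Operators on different sites commute up to a phase:

$$
\sigma_i^\alpha(t)\,\sigma_j^\beta(s)=e^{2\mathrm i\alpha\beta\varphi_{ij}(t,s)}\,\sigma_j^\beta(s)\,\sigma_i^\alpha(t),\qquad i\ne j,\ s\le t.\tag{6}
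$$

Our only assumption is that there are constants $B>0$, $Z\ge1$ and $J\ge0$ such that, for all $i$ and $0\le s\le t\le T$,

$$
|B_i(t)|\le B,\qquad \sum_{j\ne i}|\sin\varphi_{ij}(t,s)|\le Z-1+J(t-s).\tag{7}
$$

Such constants exist for every finite system. In the following cases they do not grow with its size.

- **Few modes.** If $|\Omega_{i\mu}|\le\Omega_\mu/\sqrt{N_s}$, Eq. (4) gives $Z=1$ and $J=2\sum_\mu\Omega_\mu^2/|\delta_\mu|$.
- **Many modes.** Let $\Omega_{i\mu}=\Omega b_{i\mu}$ with $b$ orthogonal, and let $\sum_\mu\delta_\mu b_{i\mu}b_{j\mu}$ be a multiple of the identity plus a hopping matrix with absolute row sums at most $W$. This covers dipolar phonon hopping in one and two dimensions. Writing Eq. (4) as a double integral of the matrix sine gives $Z=1$ and $J=\tfrac12\Omega^2T(e^{WT}-1)$. Direct evaluation of Eq. (7) can give a much smaller value.
- **Ising limit.** One may take $Z=1$ and $J=2\sup_{i,t}\sum_{j\neq i}|K_{ij}(t)|$. On a graph of degree $Z-1$ one may instead take $J=0$, however strong the couplings are.

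The diagonal phase $\varphi_{ii}$ does not enter Eq. (7). This self-interaction produces the spurious factor $\cos\varphi_{ii}$ that limits the TWA in Ref. [4]. It may be arbitrarily large here.

## III. Weighted expansion for spins and bosons

Let $O$ be a product of $q\ge1$ Pauli operators on distinct sites, and let $O_H(T)$ be its Heisenberg evolution under the full Hamiltonian. We write

$$
V(t)=\sum_iV_i(t),\qquad V_i(t)=B_i(t)\sigma_i^+(t)+B_i^*(t)\sigma_i^-(t),
$$

and introduce a rate and a characteristic order,

$$
\kappa=64BZ+8\sqrt{BJ},\qquad k_0=3e^{\kappa T}.\tag{8}
$$

Level $k$ of the hierarchy is the Dyson series in $V$ with an extra weight in each term:

$$
O_k=\sum_{m=0}^k\mathrm i^m\!\!\int_{T>t_1>\dots>t_m>0}\!\!d^mt\;\,p_k(t_1,\dots,t_m)\,\big[V(t_m),\dots[V(t_1),O(T)]\dots\big],\tag{9}
$$

$$
p_k(t_1,\dots,t_m)=\sum_{\substack{n_1,\dots,n_m\ge1\\ n_1+\dots+n_m\le k}}\ \prod_{l=1}^me^{-\kappa t_l}\big(1-e^{-\kappa t_l}\big)^{n_l-1}.\tag{10}
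$$

The weight is $1$ for $m=0$ and always lies in $[0,1]$. It has a simple meaning. Assign to an action of the field at time $t$ an independent geometric random integer with mean $e^{\kappa t}$. Then $p_k$ is the probability that these integers add up to at most $k$.

**Theorem 1.** *Under assumption (7), for every $T\geq 0$ and every $k\ge0$,*

$$
\|O_H(T)-O_k\|\le k_0^{1+q/2}\,e^{-k/k_0}.\tag{11}
$$

The estimate is in operator norm. It therefore holds for every initial state, including entangled states, states with a negative Wigner function, and thermal states at any temperature. It also bounds $\|O_k\|$ uniformly in $k$, $N_s$ and $N_b$, so no level of the hierarchy can run away at a finite time. When the transverse field vanishes, level zero is already exact.

Spin-boson correlators converge as well. The Heisenberg equation for a mode integrates to

$$
a_{\mu,H}(T)=a_\mu-\mathrm i\sum_j\int_0^Tg_{j\mu}^*(s)\,\sigma_{j,H}^z(s)\,ds .\tag{12}
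$$

Insert this into $\langle a_{\mu,H}(T)\sigma^y_{i,H}(T)\rangle$ and replace each spin operator by its level-$k$ approximation. Let $e_k$ be the right side of Eq. (11) for $q=1$. By the Cauchy-Schwarz and triangle inequalities, the resulting error is at most

$$
e_k\langle a_\mu a_\mu^\dagger\rangle_0^{1/2}+(2e_k+e_k^2)\sum_j\int_0^T|g_{j\mu}|\,ds ,
$$

where $\langle\cdot\rangle_0$ refers to the initial state.

## IV. Convergence at all times

We prove Theorem 1 by making the field complex. For a bounded continuous function $\xi(t)$, define

$$
\mathrm i\dot U_\xi=\xi(t)V(t)U_\xi,\qquad U_\xi(0)=1,\qquad O[\xi]=U_\xi(T)^{-1}O(T)U_\xi(T).\tag{13}
$$

The physical operator is $O[1]$. For real $\xi$ the evolution is unitary. For complex $\xi$ the norm of $U_\xi$ can be exponentially large in $N_s$, but the effect on a few-spin operator stays bounded.

**Lemma.** *Assume (7). Let $w(t)\ge0$ be continuous, set $\Delta=|\mathrm{Im}\,\xi|+|\xi|(e^{w}-1)$, and suppose that on $[0,T]$*

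$$
2B\int_0^t\big[Z+J(t-s)\big]\Delta(s)\,ds\le w(t).\tag{14}
$$

*Then $\|O[\xi]\|\le e^{qw(T)}$.*

The proof is in Appendix B. We apply the Lemma to the family

$$
\xi(t;x)=\frac{xe^{-\kappa t}}{1-(1-e^{-\kappa t})x}=\sum_{n\ge1}e^{-\kappa t}(1-e^{-\kappa t})^{n-1}x^n ,\tag{15}
$$

which satisfies $\xi(t;0)=0$ and $\xi(t;1)=1$. Its pole lies outside the closed disc of radius

$$
R=(1-1/k_0)^{-1}>1
$$

for all $t\le T$. Since $\|V\|\le N_sB$, the Dyson series of $O[\xi(\cdot\,;x)]$ converges uniformly on this disc and is analytic in $x$. Comparing Eqs. (10) and (15) shows that $O_k$ is its Taylor polynomial of degree $k$, evaluated at $x=1$. It remains to bound the function on the circle $|x|=R$.

Fix $x$ on this circle and write

$$
\xi=\frac1{1+v},\qquad v(t)=(x^{-1}-1)e^{\kappa t},\qquad y(t)=|v(t)|.
$$

Then $\dot y=\kappa y$ and $y\le2e^{\kappa t}$. Moreover,

$$
|1+v|\ge\frac{e^{\kappa t}}{R}-(e^{\kappa t}-1)=1-\frac{e^{\kappa t}}{k_0}\ge\frac23 .
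$$

It follows that $1+y\le2+|1+v|\le4|1+v|$. Using also $|\xi-1|=y|\xi|$, we obtain

$$
|\xi|\le\min\Big(\frac32,\frac4{1+y}\Big),\qquad|\mathrm{Im}\,\xi|\le|\xi|\min(1,y).\tag{16}
$$

Thus $\xi$ is close to $1$ while $y\ll1$ and close to $0$ once $y\gg1$. The crossover lasts a time of order $1/\kappa$.

We now verify Eq. (14) for $w=\tfrac12\ln(1+y)$. For $y\le1$, Eq. (16) gives $\Delta\le\tfrac32(y+y/2)$. For $y\ge1$ it gives $\Delta\le|\xi|e^w\le4(1+y)^{-1/2}$. In both cases

$$
\Delta\le\frac{8y}{(1+y)^{3/2}} .\tag{17}
$$

Integrating with $ds=dy/(\kappa y)$ yields

$$
\int_0^t\Delta\,ds\le\frac{16}\kappa\Big(1-\frac1{\sqrt{1+y(t)}}\Big)\le\frac{16}\kappa\,\frac{y(t)}{1+y(t)}\le\frac{32}{\kappa}\,w(t).
$$

A second integration, applied to the bound containing $y/(1+y)$, gives

$$
\int_0^t(t-s)\Delta(s)\,ds\le\frac{16}{\kappa^2}\ln[1+y(t)]=\frac{32}{\kappa^2}\,w(t).
$$

The left side of Eq. (14) is therefore at most $64B(Z/\kappa+J/\kappa^2)\,w(t)$. The choice (8) satisfies $\kappa^2\ge64BZ\kappa+64BJ$, so Eq. (14) holds.

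The Lemma now gives $\|O[\xi]\|\le(1+2e^{\kappa T})^{q/2}\le k_0^{q/2}$ on the circle. By Cauchy's estimate, the $n$th Taylor coefficient has norm at most $k_0^{q/2}R^{-n}$. Summing the tail,

$$
\|O_H(T)-O_k\|\le k_0^{q/2}\sum_{n>k}R^{-n}=k_0^{1+q/2}(1-1/k_0)^{k+1}.
$$

This proves Theorem 1. ∎

## V. Large system sizes

Direct evaluation of Eq. (9) involves up to $N_s^k$ combinations of sites. We sample them instead. Let the initial state be $\varrho_b\otimes\bigotimes_j\varrho_j$, with arbitrary single-spin states $\varrho_j$.

The bosons enter only through the Fourier transform of their Wigner function, $\chi(d)=\mathrm{Tr}[\varrho_b\mathcal D(d)]$. For a thermal state with occupations $\bar n_\mu$, this is $\chi(d)=\exp[-\sum_\mu(\bar n_\mu+\tfrac12)|d_\mu|^2]$. We count as one operation an arithmetic step, a draw from an explicit one-dimensional distribution, or an evaluation of $B_i$, $\int h_i$, $d_{i\mu}$, $\varphi_{ij}$ or $\chi$. For the trapped-ion model, each of the last two takes $O(N_b)$ arithmetic steps.

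**Theorem 2.** *Assume (7) and let $0<\epsilon<1$. A randomized algorithm returns $\langle O_H(T)\rangle$ within $\epsilon$, with probability at least $0.99$, using at most*

$$
(N_s+N_b)\,\big(k_0^{\,q}/\epsilon\big)^{Ck_0}\tag{18}
$$

*operations, where $C$ is an absolute constant. The number of samples is independent of $N_s$, $N_b$ and the initial state.*

*Proof.* Call an ordered product of operators $\sigma_i^\alpha(t)$ a string. Here $\alpha\in\{+,-,0\}$ and $\sigma^0\equiv\sigma^z$, so that Eq. (6) also holds for $\alpha=0$. By Eq. (5), a string is a phase times one displacement operator times a tensor product of $2\times2$ matrices of norm at most one. The expectation value of a string with $n$ factors thus has modulus at most one and takes $O(n(N_s+N_b))$ operations to compute.

The operator $O(T)$ is a sum of at most $2^q$ strings with coefficients of unit modulus. A commutator acts on a string one factor at a time, by the Leibniz rule. With $B_j^+=B_j$ and $B_j^-=B_j^*$, Eq. (6) gives for $s\le t$

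$$
\begin{aligned}
\mathrm i[V(s),\sigma_i^\alpha(t)]={}&\mathrm i\sum_{\beta=\pm}\sum_{j\ne i}B_j^\beta(s)\big(1-e^{2\mathrm i\alpha\beta\varphi_{ij}(t,s)}\big)\,\sigma_j^\beta(s)\sigma_i^\alpha(t)\\
&+\mathrm i\sum_{\beta=\pm}B_i^\beta(s)\big[\sigma_i^\beta(s)\sigma_i^\alpha(t)-\sigma_i^\alpha(t)\sigma_i^\beta(s)\big].
\end{aligned}\tag{19}
$$

Each term places a new factor, the child, next to its parent. By Eq. (7), the moduli of the coefficients add up to at most

$$
\lambda(t-s)=4B[Z+J(t-s)].
$$

One run of the algorithm has three steps.

1. Choose one of the strings in $O(T)$ uniformly.
2. Let every factor with time $t$, including each newly created one, produce children at times $s<t$ as a Poisson process of intensity $2\lambda(t-s)e^{-\kappa s/2}$. At each birth, select a term of Eq. (19) with coefficient $A$ with probability $|A|/\lambda(t-s)$. Return zero if no term is selected, or if there are more than $k$ births.
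3. Build the string by inserting the children in order of decreasing time. Return its contribution to the expectation value of Eq. (9), divided by the probability density of the run.

Every nonzero contribution is reached with positive density, so the output has mean $\langle O_k\rangle$.

To bound the output, let $\Lambda(t)$ be the integrated intensity for a factor with time $t$. From Eq. (8),

$$
\Lambda(t)\le\frac{16B(Z+Jt)}\kappa\le\frac14+\frac{\kappa t}4,\qquad\text{so}\qquad e^{-\Lambda(t)}\ge\tfrac12e^{-\kappa t/2}.
$$

A run with birth times $t_l$ and coefficients $A_l$ therefore has density at least

$$
2^{-q}e^{-q\Lambda(T)}\prod_l2e^{-\kappa t_l/2}|A_l|e^{-\Lambda(t_l)}\ \ge\ \big(4e^{\kappa T/2}\big)^{-q}\prod_le^{-\kappa t_l}|A_l|.\tag{20}
$$

The sum in Eq. (10) has $\binom km$ terms, so $p_k\le2^k\prod_le^{-\kappa t_l}$. The contribution of the run has modulus at most $p_k\prod_l|A_l|$. Hence every output has modulus at most $2^k(6k_0)^{q/2}$.

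Choose $k=\lceil k_0\ln(2k_0^{1+q/2}/\epsilon)\rceil$, so that the bias is at most $\epsilon/2$ by Theorem 1. By Hoeffding's inequality, averaging the real parts of $O(4^k(6k_0)^q\epsilon^{-2})$ runs makes the statistical error at most $\epsilon/2$ with the stated probability. A run costs $N_s+N_b$ times a polynomial in $q$ and $k$, since $p_k$ is a truncated convolution. Multiplying these bounds gives Eq. (18). ∎

## VI. Role of the evolution time

The order required by Theorem 1 grows exponentially with $\kappa T$. For $J\gg B$ and $Z=1$, the rate is of order $\sqrt{BJ}$, much smaller than the coupling scale that sets the rate in Ref. [9]. For example, uniform all-to-all interactions depolarize the spins in a time $T\sim\sqrt{N_s}/J$. For fields $B\lesssim J/N_s$ this time still has $\kappa T=O(1)$.

The remaining growth cannot be avoided by choosing other weights or another conformal map. Any such truncation of order $k$, like $O_k$ itself, is a polynomial of degree at most $k$ in the transverse fields.

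**Theorem 3.** *Let $J\ge3B$ and $\sqrt{BJ}\,T\ge3$. There is a family of models satisfying (7) with $Z=1$, whose transverse fields depend affinely on a parameter $\theta\in[-1,1]$, with the following property. For a fixed product state and a fixed single-spin Pauli operator, every polynomial in $\theta$ that approximates $\langle O_H(T)\rangle$ within $1/4$ on $[-1,1]$ has degree*

$$
k\ge\tfrac16\exp\big(\sqrt{BJ}\,T/7\big).\tag{21}
$$

The construction is given in Appendix C. In this regime $\kappa\le45\sqrt{BJ}$. Theorems 1 and 3 together show that the worst-case order needed for accuracy $1/4$ is $\exp[\Theta(\sqrt{BJ}\,T)]$.

The cost (18) is doubly exponential in time, as it is in Ref. [9]. For $J=B$ and $Z=1$, the model (1) implements any depth-$d$ circuit of single-qubit and controlled-$Z$ gates in time $O(d/B)$. A general algorithm with cost $\mathrm{poly}(N_s)\exp(e^{o(BT)})$ would thus estimate the output bit of every logarithmic-depth quantum circuit in time $2^{N_s^{o(1)}}$. We know of no such simulation.

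## VII. Conclusions and Outlook

We have given a hierarchy for driven many-spin, many-mode models that is stable at every level and converges exponentially at every finite time. It can be sampled at a cost polynomial in the system size and in the inverse error. The bounds do not depend on the temperature, the number of modes or the self-interaction. This provides controlled results beyond the solvable model of Ref. [4]. It also carries the fixed-time guarantee of Ref. [9] over to Ising-type systems with unbounded connectivity, bosonic memory and arbitrary time dependence.

The hierarchy replaces the BBGKY closure, and we have not shown that the closure itself converges. The constants in Eq. (8) are conservative. We report no numerical tests, and the worst-case bounds do not imply that the method is faster than the TWA in practice. The proof uses that all interactions involve $\sigma^z$, so Jaynes-Cummings couplings are not covered. Dense couplings of size $N_s^{-1/2}$, whose disorder average is treated in Ref. [10], do not satisfy Eq. (7) with size-independent constants. Finally, we do not expect the rate $\kappa$ to be sharp for $B\gg J$. Applying the weights (10) to an expansion around classical trajectories is a natural way to approach that regime.

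## Appendix A: Evolution without the transverse field

Let $Y_i(t)=\int_0^tX_i$ and $Q=\sum_j\sigma_j^zY_j(t)$. Denote the double integral in Eq. (3) by $E_{ij}(t,s)$, and abbreviate $E_{ij}(t)=E_{ij}(t,0)$. The Magnus series of $H_0$ ends at second order [3,20]. Up to a global phase, its propagator is

$$
U_0(t)=e^{-\mathrm iQ}\exp\Big(-\mathrm i\sum_j\sigma_j^z\!\int_0^t\!h_j-\mathrm i\sum_{i<j}\Phi_{ij}\sigma_i^z\sigma_j^z\Big),
$$

where $\Phi_{ij}=\int_0^tK_{ij}-\tfrac12[E_{ij}(t)+E_{ji}(t)]$. Splitting the domain of integration and using $D_{ij}(t,s)=-D_{ji}(s,t)$, we find for $s\le t$

$$
[Y_i(t),Y_j(s)]=-\mathrm i\big[E_{ij}(t)-E_{ij}(t,s)-E_{ji}(s)\big].\tag{A1}
$$

Conjugation by the second factor of $U_0$ multiplies $\sigma_i^\alpha$ by $\exp[2\mathrm i\alpha(\int_0^th_i+\sum_{j\ne i}\Phi_{ij}\sigma_j^z)]$. For the first factor, $\sigma^z\sigma^\alpha=\sigma^\alpha(\sigma^z+2\alpha)$ and Eq. (A1) give

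$$
e^{\mathrm iQ}\sigma_i^\alpha e^{-\mathrm iQ}=\sigma_i^\alpha e^{\mathrm i(Q+2\alpha Y_i)}e^{-\mathrm iQ}=\sigma_i^\alpha e^{2\mathrm i\alpha Y_i}e^{-\mathrm i\alpha\sum_j[E_{ij}(t)-E_{ji}(t)]\sigma_j^z}.
$$

The term $j=i$ vanishes. For $j\ne i$ the exponents add up to $\mathrm i\alpha\varphi_{ij}(t,0)\sigma_j^z$. Since $e^{2\mathrm i\alpha Y_i}=\mathcal D(\alpha d_i)$, this is Eq. (5).

Now exchange $\sigma_i^\alpha(t)$ and $\sigma_j^\beta(s)$ for $i\neq j$. Site $j$, site $i$ and the bosons each contribute a phase. Their total is $2\alpha\beta$ times

$$
\varphi_{ij}(t,0)-\varphi_{ji}(s,0)+2\big[E_{ij}(t)-E_{ij}(t,s)-E_{ji}(s)\big]=\varphi_{ij}(t,s),
$$

which proves Eq. (6).

## Appendix B: Stability under a complex field

All operators in this appendix are bounded, and time integrals are taken in the strong sense. We use two elementary facts.

**(F1)** Let $\dot M=\mathrm iGM$ and $\dot M_0=\mathrm iG_0M_0$, with $M(0)=M_0(0)=1$ and $G_0$ Hermitian. Then

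$$
\|M^{\pm1}(t)-M_0^{\pm1}(t)\|\le\exp\Big(\int_0^t\|G-G_0\|\,ds\Big)-1 .
$$

This follows from the Dyson series in the interaction picture of $G_0$.

**(F2)** If $\|A_l'\|\le1$ and $\|A_l-A_l'\|\le e^{w_l}-1$, then $\|\prod_lA_l-\prod_lA_l'\|\le e^{\sum_lw_l}-1$. This follows by expanding the product.

For a set $S$ of sites, let $U_{S,\xi}$ solve Eq. (13) with $V$ replaced by $\sum_{j\in S}V_j$. A *probe* at site $i$ and time $t$ is either $\sigma_i^z$ or one of the operators

$$
\tau_i^\gamma(t)=e^{\mathrm i\gamma}\sigma_i^+(t)+e^{-\mathrm i\gamma}\sigma_i^-(t),\qquad\gamma\in\mathbb R .
$$

Probes are Hermitian and have norm one. For an operator $A$ at time $t$, write $A^{S,\xi}=U_{S,\xi}(t)^{-1}AU_{S,\xi}(t)$. We compare the evolution with $\xi$ to the unitary evolution with $r=\mathrm{Re}\,\xi$. Define

$$
c(t)=2B\int_0^t\big[Z-1+J(t-s)\big]\Delta(s)\,ds .
$$

By Eq. (14), $c(t)+2B\int_0^t\Delta\le w(t)$. We prove, by induction on $|S|$, that every probe at $(i,t)$ satisfies

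$$
\|A^{S,\xi}-A^{S,r}\|\le e^{w(t)}-1\quad\text{if } i\in S,\tag{B1}
$$

$$
\|A^{S,\xi}-A^{S,r}\|\le e^{c(t)}-1\quad\text{if } i\notin S.\tag{B2}
$$

For empty $S$ both statements are trivial. Since $c\le w$, either bound, at time $s$, implies

$$
\|\xi(s)A^{S,\xi}-r(s)A^{S,r}\|\le\Delta(s).\tag{B3}
$$

**Step 1: (B1) for $S$ implies (B2) for $S$.** Let $i\notin S$. Then $\sigma_i^z$ commutes with $U_{S,\xi}$, so only the transverse probes need an argument.

Fix $t$ and $\alpha=\pm$. For $s\le t$ and $j\in S$, Eq. (6) gives $\sigma_i^\alpha(t)V_j(s)=\tilde V_j(s)\sigma_i^\alpha(t)$. Here $\tilde V_j$ is $V_j$ with $B_j(s)$ replaced by $B_j(s)e^{2\mathrm i\alpha\varphi_{ij}(t,s)}$. Let $\tilde U$ be the propagator generated by $\xi\sum_{j\in S}\tilde V_j$. Moving $\sigma_i^\alpha(t)$ through the Dyson series yields

$$
[\sigma_i^\alpha(t)]^{S,\xi}=M^\alpha_\xi(t)\,\sigma_i^\alpha(t),\qquad M^\alpha_\xi(s)=U_{S,\xi}(s)^{-1}\tilde U(s).
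$$

The difference $V_j-\tilde V_j$ equals $2|B_j\sin\varphi_{ij}|\,\tau_j^{\gamma_j}$ for some phase $\gamma_j(s)$. Hence $\dot M_\xi^\alpha=\mathrm iG_\xi M_\xi^\alpha$, with

$$
G_\xi(s)=\xi(s)\sum_{j\in S}2|B_j(s)\sin\varphi_{ij}(t,s)|\;[\tau_j^{\gamma_j}(s)]^{S,\xi}.
$$

The generator $G_r$ is Hermitian. Equations (7) and (B3) give

$$
\|G_\xi(s)-G_r(s)\|\le2B[Z-1+J(t-s)]\Delta(s).
$$

By (F1), $\|M^\alpha_\xi(t)-M^\alpha_r(t)\|\le e^{c(t)}-1$.

The operators $M^\alpha$ commute with $\sigma_i^z$. The two terms $\alpha=\pm$ of a transverse probe therefore map the two eigenspaces of $\sigma_i^z$ into each other, in opposite directions. The norm of their sum is the larger of the two norms, which proves (B2).

**Step 2: (B2) for $S'=S\setminus\{i\}$ implies (B1) for $S$ at site $i$.** Factor $U_{S,\xi}=U_{S',\xi}W_\xi$. Then

$$
\mathrm i\dot W_\xi=\xi\,V_i^{S',\xi}\,W_\xi .
$$

The operator $V_i$ is $|B_i|$ times a probe. By (B3) and (F1),

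$$
\|W_\xi^{\pm1}(t)-W_r^{\pm1}(t)\|\le e^{B\int_0^t\Delta}-1 .
$$

Apply (F2) to $A^{S,\xi}=W_\xi^{-1}A^{S',\xi}W_\xi$. The result is

$$
\|A^{S,\xi}-A^{S,r}\|\le e^{c(t)+2B\int_0^t\Delta}-1\le e^{w(t)}-1 .
$$

This completes the induction. No commutation relation between transverse operators on the same site was used, which is why $\varphi_{ii}$ never appears.

Finally, take $S$ to be the set of all sites. The operator $O[\xi]$ is a product of $q$ evolved probes, each of norm at most $e^{w(T)}$. This proves the Lemma. ∎

## Appendix C: Lower bound on the order

Choose $\tau\le\pi/(4B)$ such that $J\tau\sin(2B\tau)=2$. This is possible because $J\ge3B$. The inequality $\sin(2B\tau)\ge4B\tau/\pi$ gives $\tau\le\sqrt{\pi/(2BJ)}$. Set $L=\lfloor T/(2\tau)\rfloor-1$, which is nonnegative.

Take layers $\ell=0,\dots,L+1$ of $n$ spins each, all initially along $+x$, and no bosons. Apply the following pulses in sequence, each for a time $\tau$.

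1. Apply the field $-\theta B\sigma^y$ to every spin of layer $0$.
2. For $\ell=1,\dots,L$, first couple all pairs between layers $\ell-1$ and $\ell$ with $K_{ij}=J/(2n)$. Then apply $B\sigma^x$ to every spin of layer $\ell$.
3. Couple layers $L$ and $L+1$ in the same way.

The sequence lasts $2(L+1)\tau\le T$, and the Hamiltonian is zero afterwards. Assumption (7) holds with $Z=1$. Let $F(\theta)$ be the final expectation value of $\sigma^y$ on one spin of layer $L+1$.

After its field pulse, the $\sigma^z$ operators of a layer are conserved. They can be measured at that point without changing $F$. Let $\vartheta_\ell$ be $J\tau$ times the mean of the outcomes in layer $\ell$. Given $\vartheta_{\ell-1}$, the outcomes in layer $\ell$ are independent, with mean $\sin(2B\tau)\sin\vartheta_{\ell-1}$. At fixed $L$, the law of large numbers gives, as $n\to\infty$,

$$
\vartheta_0=J\tau\sin(2\theta B\tau),\qquad\vartheta_\ell=2\sin\vartheta_{\ell-1},\qquad F(\theta)=\sin\vartheta_L .
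$$

In this limit $F(0)=0$.

Now take $\theta_1=\tfrac12(2/3)^L$. Concavity of the sine gives $\vartheta_0\in[(2/3)^L,2]$. The map $\vartheta\mapsto2\sin\vartheta$ sends $[0,2]$ into itself and $[1,2]$ into itself, and on $[0,1]$ it multiplies its argument by at least $3/2$. Hence $\vartheta_L\in[1,2]$, and the limit of $F(\theta_1)$ is at least $\sin1>0.84$. We fix $n$ large enough that $F(\theta_1)-F(0)\ge0.8$.

Let $P$ be a polynomial of degree $k$ within $1/4$ of $F$. We may take it to be real. Then $|P|\le5/4$ on $[-1,1]$ and $P(\theta_1)-P(0)\ge0.3$. Bernstein's inequality states that

$$
|P'(\theta)|\le\frac{k\max_{[-1,1]}|P|}{\sqrt{1-\theta^2}},
$$

so $|P'|\le3k/2$ on $[0,1/2]$. Therefore $k\ge0.2/\theta_1=0.4\,(3/2)^L$. Since $L\ge\sqrt{BJ/(2\pi)}\,T-2$, Eq. (21) follows. ∎
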